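\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ol}{\overline}
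\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Df}{Df}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Mostly Harmless:\\ Non-Clean Compositions of Courant Algebroid Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Courant algebroid relations are known to compose to a third one when the composition is clean. We replace cleanness by two conditions on the supports alone, allowing singular intersections and jumping ranks. Under these conditions, every composition which is a submanifold is a Courant algebroid relation. For pushforwards, to which all compositions reduce, the conditions are also necessary for this conclusion. For Lagrangian relations, a single clean point in almost every fiber suffices. With no hypothesis at all, only isotropy survives: every isotropic subbundle is a composition of two Courant algebroid relations.
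\end{abstract}

\section{Introduction}
Courant algebroids \cite{LWX} admit few structure-preserving maps, and many natural constructions with them are relations instead. Reductions and Poisson--Lie T-duality are of this kind \cite{V}, and relations have since become a framework for more general T-dualities \cite{DMS1,DMS2}. These applications rest on the possibility of composing two relations.

The model is Weinstein's calculus of canonical and coisotropic relations \cite{W1,W2}. Its Courant analogue goes back to \v{S}evera and to Alekseev and Xu, see \cite{AX,BIS}. Li-Bland and Meinrenken \cite{LM} proved that a clean composition of Lagrangian Courant algebroid relations is again such a relation. Vysok\'y \cite[Section 3]{V} established the composition theorem for isotropic relations in arbitrary signature, and it is used in this form in \cite{DMS1,DMS2}. For relations $R$ and $R'$ supported on $S$ and $S'$, it makes three demands. The supports must intersect cleanly, their intersection must submerse onto a submanifold $S'\circ S$, and two families of vector spaces must have constant dimension.

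Less is needed in some special situations. Smooth backward and forward images of Dirac structures in $TM\oplus T^*M$, and smooth tangent products, are automatically involutive, see \cite[Section 5]{B} and \cite[Sections 2 and 3]{FM}. Dirac reduction along an injective immersion followed by a submersion is characterized in \cite{AAFM}. In these results the relations are Lagrangian and the supports still intersect cleanly.

We study the general question: \emph{if $R'\circ R$ is a submanifold, is it a Courant algebroid relation?} Our answers are the following.

(i) It is, provided that the supports satisfy two conditions (A) and (B), see Theorem \ref{thm_main}. The first controls the anchor and the second the bracket. No rank has to be constant, and the intersection of the supports may be nowhere a manifold. For Lagrangian relations, (B) can be replaced by a weaker condition (B$'$). The theorem contains the composition theorem of \cite{V}.

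(ii) These conditions are optimal. Every composition can be rewritten as a pushforward of an involutive structure without affecting them. For pushforwards, the answer is positive for all relations with given supports \emph{if and only if} (A) and (B) hold, see Theorem \ref{thm_converse}. For (B$'$) we prove a converse only up to a negligible subset of the base. When the supports are semialgebraic, both involutivity criteria become elementary and exact, with no exceptional set and no restriction to pushforwards, see Theorem \ref{thm_semi}.

(iii) In general the answer is as negative as it can be. By Theorem \ref{thm_universal}, every isotropic subbundle is a composition of two Courant algebroid relations.

We keep to the embedded submanifolds of \cite{V} and do not treat the immersed compositions allowed in \cite{LM}.

\medskip
\textbf{Plan of the paper.}

Section \ref{sec_inv} recalls involutive structures and expresses their involutivity through a second fundamental form.

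Section \ref{sec_comp} proves the composition theorem. As in \cite{FM}, we show that a Courant tensor vanishes on a dense set. To find this set, we differentiate along singular subsets of the intersection of the supports.

Section \ref{sec_nec} proves the converse. We show how to impose linear equations on a composition with prescribed supports, and how to switch between different equations along closed sets.

Section \ref{sec_ex} contains practical criteria, examples, the semialgebraic case and the result (iii). The facts about singular subsets which we need are proved in Appendix \ref{sec_app}.

\section{Involutive structures and Courant tensors}\label{sec_inv}
Manifolds are smooth, Hausdorff and second countable. Submanifolds are embedded and need not be closed. Lie algebras and their modules are real and finite-dimensional. Our terminology for Courant algebroids is that of \cite{V}.

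A \textbf{Courant algebroid} is a vector bundle $E\to B$ with an anchor $\rho:E\to TB$, a fiber-wise metric of any signature, and a bracket on $\Gamma(E)$. Each $[\psi,\cdot]$ is a derivation of the bracket, and
\begin{gather*}
[\psi,f\psi']=f[\psi,\psi']+(\rho(\psi)f)\psi',\qquad [\psi,\psi']+[\psi',\psi]=\D\<\psi,\psi'\>,\\
\rho(\psi)\<\psi',\psi''\>=\<[\psi,\psi'],\psi''\>+\<\psi',[\psi,\psi'']\>,
\end{gather*}
where $\<\D f,\psi\>=\rho(\psi)f$. Standard consequences are $\rho(\D f)=0$ and $[\D f,\cdot]=0$. Reversing the sign of the metric gives the Courant algebroid $\ol E$.

\begin{defn}
Let $L\subseteq E$ be a subbundle supported on a submanifold $S\subseteq B$, and let $\Gamma(E;L)$ consist of the sections of $E$ with values in $L$ along $S$. One calls $L$ an \textbf{almost involutive structure} if $L\subseteq L^\perp$ and $\rho(L^\perp)\subseteq TS$. It is an \textbf{involutive structure} if moreover $\Gamma(E;L)$ is closed under the bracket. It is \textbf{Lagrangian} if $L=L^\perp$.

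A \textbf{Courant algebroid relation} $R:E_1\dra E_2$ is an involutive structure in $E_1\times\ol E_2$. It is a \textbf{morphism} if its support is the graph of a smooth map between the bases.
\end{defn}

Products of involutive structures are involutive structures, and so is the diagonal $\Delta(E)\subseteq E\times\ol E$, see \cite[Sections 2 and 3]{V}.

Choose a linear connection $\nabla$ on $E$ preserving the metric. Its torsion
\begin{equation}\label{eq_torsion}
\T(\psi,\psi',\psi'')=\<\nabla_{\rho\psi}\psi'-\nabla_{\rho\psi'}\psi-[\psi,\psi'],\psi''\>+\<\nabla_{\rho\psi''}\psi,\psi'\>
\end{equation}
is a tensor \cite{AX,G}. A subbundle $L$ supported on $S$ has a \textbf{second fundamental form}
\begin{equation}\label{eq_II}
\II^L_v(a,c)=\<\nabla_v\tilde a,c\>=-\<a,\nabla_v\tilde c\>,\qquad v\in T_sS,\ a\in L_s,\ c\in L_s^\perp,
\end{equation}
where $\tilde a\in\Gamma(E;L)$ and $\tilde c\in\Gamma(E;L^\perp)$ extend $a$ and $c$. The two expressions agree because $\<\tilde a,\tilde c\>$ vanishes on $S$. Hence neither depends on the extensions.

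\begin{lemma}\label{lem_tensor}
Let $L$ be an almost involutive structure. For $a,b\in L_s$ and $c\in L^\perp_s$, put $\Upsilon^L_s(a,b,c)=\<[\tilde a,\tilde b](s),c\>$, where $\tilde a,\tilde b\in\Gamma(E;L)$ are any extensions. Then
\begin{equation}\label{eq_Ups}
\Upsilon^L_s(a,b,c)=\II^L_{\rho a}(b,c)-\II^L_{\rho b}(a,c)+\II^L_{\rho c}(a,b)-\T(a,b,c).
\end{equation}
Thus the \textbf{Courant tensor} $\Upsilon^L$ is well defined and smooth, and $L$ is involutive iff $\Upsilon^L=0$.
\end{lemma}
\begin{proof}
The vectors $\rho a$, $\rho b$ and $\rho c$ are tangent to $S$, so (\ref{eq_Ups}) is a rearrangement of (\ref{eq_torsion}).
\end{proof}

\begin{example}\label{ex_Df}
For a Lie algebroid $A$, let $\Df(A)=A\oplus A^*$ carry the Dorfman bracket. If $K\subseteq A$ is a Lie subalgebroid, then $K\oplus\an(K)$ is a Lagrangian involutive structure, where $\an$ denotes the annihilator \cite[Section 2]{V}. Changing the sign on $A_2^*$ identifies $\Df(A_1)\times\ol{\Df(A_2)}$ with $\Df(A_1\times A_2)$, see \cite[Section 4.2]{V}.

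More generally, let $K\subseteq\tilde K$ be Lie subalgebroids with the same support. Then $K\oplus\an(\tilde K)$ is an involutive structure; compare \cite{Vai} for $A=TB$. Indeed, its orthogonal complement is $\tilde K\oplus\an(K)$, so it is almost involutive. Along the support, the bracket of two of its sections lies in $\tilde K\oplus\an(\tilde K)$ and has its $A$-component in $K$.
\end{example}

\section{Relations and their non-clean compositions}\label{sec_comp}
Let $E_i\to M_i$, $i\in\{1,2,3\}$, be Courant algebroids. Let $R:E_1\dra E_2$ and $R':E_2\dra E_3$ be Courant algebroid relations supported on $S$ and $S'$. Put $M=M_1\times M_2\times M_3$ and $M'=M_1\times M_3$, and let $\pi:M\to M'$ be the projection. For any triple $x$, write $x_{ij}=(x_i,x_j)$. The supports determine the sets
\[
Z=\{z\in M\mid z_{12}\in S,\ z_{23}\in S'\},\qquad \Sigma=\pi(Z)=S'\circ S,\qquad Z_t=Z\cap\pi^{-1}(t),
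\]
and, for $z\in Z$, the vector spaces
\[
V_z=\{v\in T_zM\mid v_{12}\in TS,\ v_{23}\in TS'\},\qquad N_z=V_z\cap\ker T\pi,\qquad H_z=T\pi(V_z).
\]
The set $Z$ is locally closed, but may be very singular. Its Zariski tangent spaces (Appendix \ref{sec_app}) satisfy $T_zZ\subseteq V_z$. The relations themselves determine
\[
P_z=\{a\in(E_1\times E_2\times E_3)_z\mid a_{12}\in R,\ a_{23}\in R'\},\qquad C_z=\{a_{13}\mid a\in P_z\}.
\]
The \textbf{composition} $R'\circ R\subseteq E_1\times\ol E_3$ has the fibers $(R'\circ R)_t=\bigcup_{z\in Z_t}C_z$. We call $z\in Z_t$ \textbf{full} if $C_z=(R'\circ R)_t$.

A submanifold of a vector bundle which is invariant under scalar multiplication is a subbundle over a submanifold \cite[Theorem 2.3]{GR}. So if $R'\circ R$ is a submanifold, then $\Sigma$ is one too, and $R'\circ R$ is a subbundle supported on it. \emph{From now on, $\Sigma$ is assumed to be a submanifold.}

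A subset of a manifold is \textbf{thin} if it lies in a countable union of compact sets of measure zero. In dimension zero this means that it is empty. A property holds at \textbf{generic} points if it holds outside a thin set. A set is \textbf{thick} if it remains dense after the removal of any thin set. Complements of null sets and of meagre sets are thick.

For $h\in C^\infty(M)$ and a finite set $\F\subseteq C^\infty(M)$, put
\[
Z[h]=\{z\in Z\mid h(z)=0,\ dh|_{N_z}\neq0\},\qquad Z[\F]=\bigcup_{h\in\F}Z[h].
\]
Thus $Z[h]$ is the part of $Z$ where $\{h=0\}$ is a hypersurface transverse to $N_z$.

\begin{defn}
We consider the following conditions on the pair $(S,S')$.
\begin{enumerate}
\item[(A)] Every smooth section $\xi$ of $TM'|_\Sigma$ with $\xi(\pi(z))\in H_z$ for all $z\in Z$ is tangent to $\Sigma$.
\item[(B)] For every $h\in C^\infty(M)$, the set $\pi(Z[h])$ has empty interior in $\Sigma$.
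\item[(B$'$)] For every finite $\F\subseteq C^\infty(M)$, the set $\pi(Z\setminus Z[\F])$ is thick in $\Sigma$.
\end{enumerate}
\end{defn}

Proposition \ref{prop_criteria} gives a simple way to verify each of them. We state the main theorem first and prove it after some preparation.

\begin{theorem}\label{thm_main}
Let $R$ and $R'$ be Courant algebroid relations such that $L=R'\circ R$ is a submanifold.
\begin{enumerate}[(i)]
\item If \textup{(A)} holds, then $L$ is an almost involutive structure.
\item If $L$ is almost involutive and \textup{(B)} holds, then $L$ is a Courant algebroid relation.
\item If $L$ is almost involutive, \textup{(B$'$)} holds and all points of $Z$ are full, then $L$ is a Courant algebroid relation. All points are full whenever $R$ and $R'$ are Lagrangian.
\end{enumerate}
\end{theorem}

We begin with standard linear algebra. For a linear relation $K\subseteq A_1\times A_2$ of vector spaces, let $K^\dagger=\{(\xi_1,\xi_2)\mid(\xi_1,-\xi_2)\in\an(K)\}$. For $K'\subseteq A_2\times A_3$ one has
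\begin{equation}\label{eq_dagger}
(K'\circ K)^\dagger=K'^\dagger\circ K^\dagger.
\end{equation}
The inclusion $\supseteq$ is clear. If $(\xi_1,\xi_3)$ lies in the left-hand side, then $(\xi_1,0,0,-\xi_3)$ annihilates $(K\times K')\cap(A_1\times\Delta(A_2)\times A_3)$. It is thus the sum of an element of $\an(K\times K')$ and some $(0,\xi_2,-\xi_2,0)$, which proves $\subseteq$.

\begin{lemma}\label{lem_linear}
Define $Q_z$ in the same way as $P_z$, using $R^\perp$ and $R'^\perp$. Then
\[
P_z\subseteq Q_z,\qquad\rho(Q_z)\subseteq V_z,\qquad C_z^\perp=\{c_{13}\mid c\in Q_z\}.
\]
In particular, $C_z$ is isotropic and $\rho(C_z^\perp)\subseteq H_z$. If $R$ and $R'$ are Lagrangian, so is $C_z$.
\end{lemma}
\begin{proof}
The two inclusions hold because $R$ and $R'$ are almost involutive. The equality is (\ref{eq_dagger}), as the metrics identify $R^\dagger$ with $R^\perp$.
\end{proof}

Let $\A\subseteq C^\infty(M)$ be the subalgebra generated by the smooth functions of $(m_1,m_2)$ and the smooth functions of $(m_2,m_3)$. If $M_1$ is a point, then $\A=C^\infty(M)$.

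\begin{lemma}\label{lem_constr}
One has $Z[h]=Z\cap G$, where $G$ is a finite Boolean combination of zero sets of smooth functions. If $h\in\A$, these functions can be chosen in $\A$. In particular, each $Z[h]$ is $\sigma$-compact.
\end{lemma}
\begin{proof}
Choose finitely many vector fields $\zeta_k$ spanning $TM_2$. Lemma \ref{lem_finite}, applied to $S$ and $S'$, gives finitely many $f_i\in\A$ with $V_z=\bigcap_i\ker d_zf_i$ for all $z\in Z$. Then $dh|_{N_z}\ne0$ iff appending the row $(\zeta_kh)$ to the matrix $(\zeta_kf_i)$ raises its rank at $z$. Ranks are determined by the vanishing of minors, and each $\zeta_k$ preserves $\A$. Finally, a finite union of locally closed subsets of $M$ is $\sigma$-compact.
\end{proof}

The proofs in \cite{LM,V} extend sections simultaneously from two cleanly intersecting submanifolds. The next lemma replaces that step by a computation at a single point.

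\begin{lemma}\label{lem_point}
Let $L\subseteq E_1\times\ol E_3$ be an almost involutive structure supported on $\Sigma$. Let $Y\subseteq Z$ be any subset on which $\dim P_y$ is constant and $C_y\subseteq L_{\pi(y)}$. Suppose $z\in Y$ and $t=\pi(z)$ satisfy
\[
C_z=L_t,\qquad N_z\subseteq T_zY,\qquad T\pi(T_zY)=T_t\Sigma .
\]
Then $\Upsilon^L_t=0$.
\end{lemma}
\begin{proof}
First we show that $\rho(Q_z)\subseteq T_zY$. Let $c\in Q_z$. Then $\rho c\in V_z$ and $c_{13}\in L_t^\perp$, so $T\pi(\rho c)\in T_t\Sigma$. Choose $v\in T_zY\subseteq V_z$ with the same projection. The difference $\rho c-v$ lies in $N_z\subseteq T_zY$, as needed.

Choose metric connections on the $E_i$, with torsions $\T_i$, and use product connections on all products. The torsion on $E_i\times\ol E_j$ is $\T_i-\T_j$. We claim that
\begin{equation}\label{eq_add}
\II^L_{v_{13}}(a_{13},c_{13})=\II^R_{v_{12}}(a_{12},c_{12})+\II^{R'}_{v_{23}}(a_{23},c_{23})
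\end{equation}
for all $v\in T_zY$, $a\in P_z$ and $c\in Q_z$.

Near $z$, the spaces $P_y$ are cut out by pairing with extensions of local frames of $R^\perp$ and $R'^\perp$. By Lemma \ref{lem_extend}, $a$ extends to a smooth local section $\hat a$ of $E_1\times E_2\times E_3$ with $\hat a(y)\in P_y$ for $y\in Y$ near $z$. Put $k_i=\<(\nabla_v\hat a)_i,c_i\>$, using the metric of $E_i$. Let $\tilde c\in\Gamma(E_1\times\ol E_2;R^\perp)$ extend $c_{12}$. The function $m\mapsto\<\hat a(m)_{12},\tilde c(m_{12})\>$ vanishes on $Y$ near $z$, so its derivative along $v$ is zero. By (\ref{eq_II}), this says
\[
\II^R_{v_{12}}(a_{12},c_{12})=k_1-k_2 .
\]
The same argument for $R'$ gives $k_2-k_3$. It also applies to $L$, because $\hat a(y)_{13}\in L_{\pi(y)}$ and $c_{13}\in L_t^\perp$, and there it gives $k_1-k_3$. This proves (\ref{eq_add}).

Now let $a,b\in P_z$ and $c\in Q_z$. Their anchors lie in $T_zY$, so (\ref{eq_Ups}) and (\ref{eq_add}) yield
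\[
\Upsilon^L(a_{13},b_{13},c_{13})=\Upsilon^R(a_{12},b_{12},c_{12})+\Upsilon^{R'}(a_{23},b_{23},c_{23})=0.
\]
By Lemma \ref{lem_linear}, such triples exhaust $L_t\times L_t\times L_t^\perp$.
\end{proof}

A second difficulty is that $(R'\circ R)_t$ may be swept out by proper subspaces $C_z$, so that no point of $Z_t$ is full. Part (ii) of the next statement deals with this.

\begin{prop}\label{prop_key}
Let $L$ be an almost involutive structure supported on $\Sigma$, such that $L_t=(R'\circ R)_t$ for generic $t$. There is a finite set $\F\subseteq C^\infty(M)$ such that for generic $t\in\Sigma$:
\begin{enumerate}[(i)]
\item if $Z_t\setminus Z[\F]$ contains a full point, then $\Upsilon^L_t=0$;
\item if $Z_t\cap Z[\F]=\emptyset$, then $Z_t$ contains a full point.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma_0=\{t\mid L_t=(R'\circ R)_t\}$. Split $Z\cap\pi^{-1}(\Sigma_0)$ into the finitely many level sets $Y$ of the pair $(\dim P_y,\dim C_y)$. Choose sections $\sigma_1,\dots,\sigma_n$ of $E_1\times\ol E_3$, defined near $\Sigma$, which span $L$ along $\Sigma$. Write $\sigma_x=\sum x_i\sigma_i$ for $x\in\R^n$. For each $Y$, put
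\[
I_Y=\{(y,x)\in Y\times\R^n\mid\sigma_x(\pi(y))\in C_y\},\qquad Y^x=\{y\mid(y,x)\in I_Y\}.
\]
Apply Lemma \ref{lem_Sard} to the maps $\pi:Y\to\Sigma$ and $\pi\times1:I_Y\to\Sigma\times\R^n$. By Fubini's theorem, almost every slice $\Sigma\times\{x\}$ meets a given thin subset of $\Sigma\times\R^n$ in a thin subset of $\Sigma$. We can therefore fix $x$ such that a generic $t$ lies in $\Sigma_0$ and satisfies, for every $Y$,
\begin{align}
T\pi(T_zY)&=T_t\Sigma&&\text{for all }z\in Y\cap Z_t,\label{eq_reg1}\\
T(\pi\times1)(T_{(z,x)}I_Y)&=T_t\Sigma\times\R^n&&\text{for all }z\in Y^x\cap Z_t.\label{eq_reg2}
\end{align}
Let $\F$ collect the functions given by Lemma \ref{lem_finite} for all the sets $Y$ and $Y^x$. If a point $z\notin Z[\F]$ belongs to one of these sets, then $N_z$ is contained in the tangent space of that set. Hence (i) follows from (\ref{eq_reg1}) and Lemma \ref{lem_point}.

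For (ii), observe that $\sigma_x(t)\in L_t=\bigcup_{z\in Z_t}C_z$. So some $z\in Z_t$ lies in some $Y^x$, and then $N_z\subseteq T_zY^x$. We show that this $z$ is full.

Let $c\in C_z^\perp$. By Lemma \ref{lem_extend}, the spaces $P_y$, and hence the spaces $C_y$, are spanned by smooth sections for $y\in Y$ near $z$. The same lemma then applies to $C_y^\perp$. It extends $c$ to a smooth local section $\hat c$ of $\pi^*(E_1\times\ol E_3)$ with $\hat c(y)\in C_y^\perp$ for $y\in Y$ near $z$. The function
\[
F(m,x')=\<\sigma_{x'}(\pi(m)),\hat c(m)\>
\]
vanishes on $I_Y$ near $(z,x)$, and $F(\cdot,x)$ vanishes on $Y^x$ near $z$.

Let $u\in\R^n$. By (\ref{eq_reg2}), there is $(v,u)\in T_{(z,x)}I_Y$ with $T\pi(v)=0$. Since $v\in T_zZ\subseteq V_z$, we get $v\in N_z\subseteq T_zY^x$, and so $dF(v,0)=0$. Consequently
\[
0=dF(v,u)=dF(0,u)=\<\sigma_u(t),c\>.
\]
As $u$ and $c$ were arbitrary, $C_z^\perp\subseteq L_t^\perp$. Thus $C_z=L_t$.
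\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
Each $L_t$ is a vector space and a union of isotropic subspaces, so it is isotropic. If $R$ and $R'$ are Lagrangian, then $C_z\subseteq L_{\pi(z)}$ is Lagrangian, and hence $z$ is full.

(i) Let $c$ be a section of $L^\perp$. For every $z\in Z$ we have $c(\pi(z))\in C_z^\perp$, so $\rho(c(\pi(z)))\in H_z$ by Lemma \ref{lem_linear}. By (A), $\rho(c)$ is tangent to $\Sigma$.

(ii) Take $\F$ from Proposition \ref{prop_key}. By Lemma \ref{lem_constr} and (B), each $\pi(Z[h])$ is a countable union of compact sets with empty interior. Hence $\pi(Z[\F])$ is meagre, and its complement is thick. The two parts of Proposition \ref{prop_key} show that $\Upsilon^L$ vanishes on a dense set, and so everywhere.

(iii) By (B$'$) and Proposition \ref{prop_key}\,(i), the tensor $\Upsilon^L$ again vanishes on a dense set.
\end{proof}

\section{Necessity of the conditions}\label{sec_nec}
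Every composition is a pushforward of an involutive structure. Indeed, $R'\circ R$ is also the composition of
\[
R:0\dra\ol E_1\times E_2\qquad\text{and}\qquad\Delta(\ol E_1)\times R':\ol E_1\times E_2\dra\ol E_1\times E_3 .
\]
The closed embedding $(m_1,m_2,m_3)\mapsto(m_1,m_2,m_1,m_3)$ identifies the old $Z$, $V_z$ and $\pi$ with the new ones. So (A), (B) and (B$'$) are unaffected, and one may always arrange that $M_1$ is a point. In this form, Theorem \ref{thm_main} has a converse.

\begin{theorem}\label{thm_converse}
Let $M_1$ be a point, and fix submanifolds $S$ and $S'$ such that $\Sigma$ is a submanifold. Let $R$ and $R'$ range over all Courant algebroid relations with these supports, between arbitrary Courant algebroids over the $M_i$.
\begin{enumerate}[(i)]
\item \textup{(A)} holds iff every $R'\circ R$ which is a submanifold is almost involutive. The same is true if only Lagrangian relations are admitted.
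\item \textup{(B)} holds iff every $R'\circ R$ which is almost involutive is involutive.
\item \textup{(B$'$)} holds iff, for all Lagrangian $R$ and $R'$, every almost involutive structure on $\Sigma$ which agrees with $R'\circ R$ over generic points is involutive.
\end{enumerate}
In particular, \textup{(A)} and \textup{(B)} hold if and only if every composition $R'\circ R$ which is a submanifold is a Courant algebroid relation.
\end{theorem}

We have to construct relations on supports over which we have no control. Until the proof of the theorem at the end of this section, $M_1$ is arbitrary.

\subsection{Systems and their realization}
\begin{defn}
Let $\g$ be a Lie algebra. A \textbf{$\g$-system} is a family of subspaces $X_m\subseteq T_mM\times\g$, $m\in M$, of the form
\[
X_m=\{(v,q(\eta))\mid v\in T_mM,\ \eta\in\h,\ d\phi(v)+\eta\cdot\phi(m)=0\}.
\]
Here $q:\h\to\g$ is a surjective Lie algebra homomorphism, $W$ is an $\h$-module and $\phi\in\A\otimes W$. The system is \textbf{transitive} if each $X_m$ projects onto $T_mM$.
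\end{defn}

The intersection of two $\g$-systems is a $\g$-system: let $\h\times_\g\h'$ act on $W\oplus W'$. Preimages under homomorphisms $\g'\to\g$ are systems: use $\g'\times_\g\h$. Images under surjective homomorphisms $\g\to\g'$ are clearly systems as well. For $z\in Z$, put
\[
\bar X_z=\{(T\pi(v),x)\mid(v,x)\in X_z,\ v\in V_z\}\subseteq TM'\times\g,\qquad X_z^\circ=\bar X_z\cap\g,
\]
where $\g$ stands for $0\times\g$.

\begin{prop}\label{prop_real}
Let $X$ be a $\g$-system. Put $E_1=\Df(TM_1)$ and $E_3=\Df(TM_3\times\g)$, so that $E_1\times\ol E_3=\Df(TM'\times\g)$. For each of the formulas
\[
\textup{(a)}\ \ C_z=\bar X_z\oplus\an(\bar X_z),\qquad
\textup{(b)}\ \ C_z=X_z^\circ\oplus\an(X_z^\circ),\qquad
\textup{(c)}\ \ C_z=X_z^\circ\oplus\an(\g),
\]
there are $E_2$ and Courant algebroid relations $R$, $R'$ supported on $S$, $S'$, such that the formula holds for all $z\in Z$. In cases \textup{(a)} and \textup{(b)}, both relations are Lagrangian.
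\end{prop}
\begin{proof}
We use the following observation. Let $\theta$ be a smooth map from a manifold $B$ to a module over a Lie algebra $\fk$. Sections of the product Lie algebroid $TB\times\fk$ act on such maps by $(v,\kappa)\theta=d\theta(v)+\kappa\cdot\theta$, and this action respects brackets. So the \emph{stabilizer} $\{(v,\kappa)\mid d\theta(v)+\kappa\cdot\theta=0\}$ is a Lie subalgebroid whenever it has constant rank.

As $\phi\in\A\otimes W$, we can write $\phi=\Phi f$ with smooth maps $f:M_1\times M_2\to\R^k$ and $\Phi:M_2\times M_3\to\Hom(\R^k,W)$. Let $\fk=\h\oplus\Hom(\R^k,W)\oplus\R^k\oplus W$, with elements $\kappa=(\eta,p,u,w)$ and bracket
\[
[\kappa,\kappa']=([\eta,\eta'],\ \eta p'-\eta'p,\ 0,\ \eta w'-\eta'w+pu'-p'u).
\]
This Lie algebra acts on $W$ through $\eta$, and on $W\oplus\R^k\oplus\R$ through the matrices
\[
\begin{pmatrix}\eta&p&w\\0&0&u\\0&0&0\end{pmatrix}.
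\]
Put $A_1=TM_1$, $A_2=TM_2\times\fk$, $A_3=TM_3\times\g$ and $E_2=\Df(A_2)$. Define
\begin{align*}
K&=\{(v,\kappa)\in TS\times\fk\mid u=-df(v),\ w=-pf\}\subseteq A_1\times A_2,\\
K'&=\{(v,\kappa,q(\eta))\in TS'\times\fk\times\g\mid p=d\Phi(v)+\eta\Phi,\ w=-\Phi u\}\subseteq A_2\times A_3.
\end{align*}
Both have constant rank. The first is the stabilizer of the column $(0,f,1)$. The second is the stabilizer of the row $(1,\Phi,0)\in\Hom(W\oplus\R^k\oplus\R,W)$, transported by the injective homomorphism $\kappa\mapsto(\kappa,q(\eta))$. Hence they are Lie subalgebroids supported on $S$ and $S'$.

Let us compose their fibers at $z\in Z$. A vector $v\in V_z$ and an element $\eta\in\h$ determine $u$ and $p$. The two prescribed values of $w$ then differ by
\begin{equation}\label{eq_diff}
\Phi\,df(v)+(d\Phi(v)+\eta\Phi)f=d\phi(v)+\eta\cdot\phi .
\end{equation}
So the composition is $\bar X_z$. By (\ref{eq_dagger}), the relations $R=K\oplus\an(K)$ and $R'=K'\oplus\an(K')$ realize (a).

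Let $\iota:M'\to W_0$ be a product of embeddings of $M_1$ and $M_3$ into vector spaces, and let $\h$ act trivially on $W_0$. Repeating the construction for $W\oplus W_0$ and $(\phi,\iota\circ\pi)$ adds the equation $T\pi(v)=0$. This realizes (b).

In this last construction, the elements $(0,0,0,w)$ with $w\in W\subseteq W\oplus W_0$ form an ideal of $\fk$ which meets the fibers of $K$ trivially. Its sum with $K$ is a Lie subalgebroid $\tilde K$. When $\tilde K$ is composed with $K'$, only the $W_0$-component of (\ref{eq_diff}) has to vanish, so the result is $q(\h)=\g$. By Example \ref{ex_Df} and (\ref{eq_dagger}), replacing $R$ with $K\oplus\an(\tilde K)$ realizes (c).
\end{proof}

\subsection{Gluing of systems}
Systems are defined by smooth data. Nevertheless, they can be cut and pasted.

\begin{lemma}\label{lem_glue}
Let $X'$ and $X''$ be transitive $\g$-systems, where $\g\subseteq\gl_n$. Let $G\subseteq M$ be a finite Boolean combination of zero sets of elements of $\A$. Then the family equal to $X'$ on $G$ and to $X''$ off $G$ is a transitive $\g$-system.
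\end{lemma}
\begin{proof}
The sets $G$ for which the claim holds for all $X'$, $X''$ are closed under complements (swap the systems) and intersections (glue twice). So assume $G=g^{-1}(0)$ with $g\in\A$. After squaring $g$, we have $dg=0$ on $G$. The equation
\begin{equation}\label{eq_log}
dg(v)+\ell g=0
\end{equation}
then has a solution $\ell\in\R$ for every $v\in TM$. We construct two $(\g\oplus\g)$-systems.

For the first one, let $\h\subseteq\R\oplus\gl_{2n}$ consist of the pairs $(\ell,\zeta)$ with $\zeta$ as below, where $x,x'\in\g$ and $u\in\gl_n$. Put $q(\ell,\zeta)=(x,x')$, and let $\h$ act on $W=\gl_{2n}$ by $w\mapsto[\zeta,w]+\ell w$. With
\[
\zeta=\begin{pmatrix}x&u\\0&x'+\ell I\end{pmatrix},\quad
\phi=\begin{pmatrix}0&I\\0&gI\end{pmatrix},\quad\text{one finds}\quad
d\phi(v)+(\ell,\zeta)\cdot\phi=\begin{pmatrix}0&x-x'+gu\\0&(dg(v)+\ell g)I\end{pmatrix}.
\]
The resulting system $J'$ imposes $x=x'$ on $G$, and no condition off $G$.

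For the second one, let $(x,x'',\ell)\in\g\oplus\g\oplus\R$ act on $\R\oplus\gl_n$ by $(s,w)\mapsto(\ell s,\ \ell w+xw-wx'')$. Put $q(x,x'',\ell)=(x,x'')$ and $\phi=(g,gI)$. The equations are (\ref{eq_log}) and $g(x-x'')=0$. The resulting system $J''$ imposes $x=x''$ off $G$, and no condition on $G$.

Now consider the $(\g\oplus\g\oplus\g)$-system of all $(v,x,x',x'')$ with
\[
(v,x')\in X',\qquad(v,x'')\in X'',\qquad(v,x,x')\in J',\qquad(v,x,x'')\in J''.
\]
Since $X'$ and $X''$ are transitive, its image under the projection to $(v,x)$ is the required family.
\end{proof}

\subsection{Non-involutive compositions}
Let $\fn$ be the Heisenberg algebra of matrices
\[
(\alpha,\beta,\gamma)=\begin{pmatrix}0&\beta&\gamma\\0&0&\alpha\\0&0&0\end{pmatrix}.
\]
For $h\in\A$, the column $\phi=(0,h,1)$ defines the transitive $\fn$-system
\begin{equation}\label{eq_Heis}
X^h:\qquad\alpha=-dh(v),\qquad\gamma=-h\beta .
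\end{equation}
If $z\in Z[h]$, then $(X^h)^\circ_z$ is the plane $\{\gamma=0\}$, which is not a subalgebra. We now make this happen coherently over all of $\Sigma$.

\begin{prop}\label{prop_counter}
Let $U\subseteq\Sigma$ be open and non-empty, and let $\F\subseteq\A$ be finite.
\begin{enumerate}[(i)]
\item There are Courant algebroid relations $R$, $R'$ supported on $S$, $S'$ and an almost involutive, non-involutive structure $L$ supported on $\Sigma$, such that $(R'\circ R)_t=L_t$ whenever $t\notin U$ or $Z_t\cap Z[\F]\neq\emptyset$.
\item The same holds with $R$ and $R'$ Lagrangian, if the condition $Z_t\cap Z[\F]\ne\emptyset$ is replaced by $Z_t\subseteq Z[\F]$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\F=\{h_1,\dots,h_r\}$. Lemmas \ref{lem_constr} and \ref{lem_glue} give an $\fn$-system with the following values on $Z$. At $z\in Z[\F]$ it equals $X^{h_j}$, for the least $j$ with $z\in Z[h_j]$. At the other points of $Z$ it equals the system (\ref{eq_Heis}) with $h=0$. Pull it back to $\g=\fn\oplus\R$, whose elements we write as $(\alpha,\beta,\gamma,\epsilon)$.

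Choose a product $\chi=\chi_1(m_1)\chi_3(m_3)$ of bump functions such that $\chi|_\Sigma$ is not identically zero and vanishes outside $U$. Let $\g$ act on $\R^3$ by $(w_1,w_2,w_3)\mapsto(0,0,\alpha w_1-\epsilon w_2)$. The map $\phi=(1,\chi,0)$ defines the system with equations $d\chi(v)=0$ and $\alpha=\chi\epsilon$. The first equation is automatic for $v\in N_z$. Let $X$ be the intersection of our two $\g$-systems, and put
\[
\fv_t=\{(\alpha,\beta,\gamma,\epsilon)\mid\gamma=0,\ \alpha=\chi(t)\epsilon\}.
\]
This is a subbundle of $\Sigma\times\g$ of rank two. For $z\in Z_t$ we have
\[
X_z^\circ=\fv_t\ \text{ if }z\in Z[\F],\qquad X^\circ_z=\fv_t\cap\{\alpha=0\}\ \text{ otherwise}.
\]
The two spaces coincide when $t\notin U$.

For (i), use Proposition \ref{prop_real}\,(c) and $L=\fv\oplus\an(\g)$. Every $C_z$ is contained in $L_{\pi(z)}$, so one point with $X_z^\circ=\fv_t$ suffices for $(R'\circ R)_t=L_t$. For (ii), use Proposition \ref{prop_real}\,(b) and $L=\fv\oplus\an(\fv)$.

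In both cases $L$ is isotropic and the anchor vanishes on $L^\perp$. The sections $(\chi,0,0,1)$ and $(0,1,0,0)$ take values in $L$ along $\Sigma$. Their bracket $(0,0,-\chi,0)$ does not.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_converse}}]
The conditions are sufficient by Theorem \ref{thm_main} and, for (iii), by Proposition \ref{prop_key}\,(i). In the latter case all points of a generic fiber are full, since the $C_z$ are Lagrangian. For necessity, recall that now $\A=C^\infty(M)$.

If (B) fails, some $\pi(Z[h])$ contains a non-empty open set $U$. Proposition \ref{prop_counter}\,(i) with $\F=\{h\}$ gives $R'\circ R=L$, which is almost involutive and not involutive.

If (B$'$) fails, there are $\F$ and a non-empty open set $U$ such that $Z_t\subseteq Z[\F]$ for generic $t\in U$. Apply Proposition \ref{prop_counter}\,(ii).

Suppose that (A) fails for a section $\xi$ which is not tangent to $\Sigma$ at $t_0$. There are a neighborhood $O\subseteq M'$ of $t_0$ and a smooth retraction $r:O\to O\cap\Sigma$ with $Tr(\xi)=0$; use a tubular neighborhood whose normal bundle contains $\xi$. Multiplying $\xi$ by a bump function, we may assume that it has compact support in $O\cap\Sigma$. Let $\iota:M'\to W_0$ be an embedding into a vector space. Let $\theta\in C_c^\infty(O)$ equal $1$ near the support of $\xi$, and put $\mu=\theta\cdot(d\iota(\xi)\circ r):M'\to W_0$. Along $\Sigma$ we have
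\[
\mu=d\iota(\xi),\qquad d\mu(\xi)=0.
\]
Let $\epsilon\in\g=\h=\R$ act on $W_0\oplus W_0$ by $(w,w')\mapsto(-\epsilon w',0)$, and put $\phi=(\iota,\mu)\circ\pi$. At $z\in Z_t$, the equations of this system are equivalent to $T\pi(v)=\epsilon\,\xi(t)$. Since $\xi(t)\in H_z$, the space $\bar X_z$ is the line spanned by $(\xi(t),1)$. Proposition \ref{prop_real}\,(a) gives Lagrangian relations whose composition is the sum of this line bundle and its annihilator. It is a subbundle, and its anchor is not tangent to $\Sigma$ at $t_0$.
\end{proof}

\section{Examples and applications}\label{sec_ex}
In this section $M_1$ is again arbitrary.

\subsection{Practical criteria}
Call $z\in Z_t$ \textbf{fiber-wise clean} if $Z_t$ is a submanifold near $z$ and $T_zZ_t=N_z$.

\begin{prop}\label{prop_criteria}
\begin{enumerate}[(i)]
\item If $\bigcap_{z\in Z_t}H_z\subseteq T_t\Sigma$ for a dense set of $t$, then \textup{(A)} holds.
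\item If, for a dense set of $t$, one has $N_z=0$ for all $z\in Z_t$, then \textup{(B)} holds.
\item If $Z_t$ contains a fiber-wise clean point for a thick set of $t$, then \textup{(B$'$)} holds.
\end{enumerate}
\end{prop}
\begin{proof}
The first two claims are immediate. For the third, let $z$ be fiber-wise clean. As $\dim N_y$ is upper semicontinuous, $T_yZ_t=N_y$ on a neighborhood of $z$ in $Z_t$. Each $Z[h]$ meets this neighborhood in a possibly empty hypersurface. Finitely many hypersurfaces cannot cover it.
\end{proof}

We say that the supports \textbf{intersect cleanly near $z$} if, near $z$, the set $Z$ is a submanifold with tangent spaces $V_y$.

\begin{cor}\label{cor_main}
Suppose $R'\circ R$ is a submanifold. It is a Courant algebroid relation in each of the following cases:
\begin{enumerate}[(i)]
\item all points of $Z$ are full (for instance, $R$ and $R'$ are Lagrangian), and almost every fiber $Z_t$ contains at least one point near which the supports intersect cleanly;
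\item $R$ and $R'$ are Lagrangian and $R'$ is a morphism;
\item $R$ is a morphism and $\rho((R'\circ R)^\perp)\subseteq T\Sigma$;
\item $R$ and $R'$ are morphisms.
\end{enumerate}
\end{cor}
\begin{proof}
The points near which the supports intersect cleanly form an open subset $Z^c\subseteq Z$, whose components are manifolds. On $Z^c$ we have $H_z\subseteq T\Sigma$. Over a regular value of $\pi:Z^c\to\Sigma$, each point of $Z^c$ is fiber-wise clean. In case (i), Sard's theorem and Proposition \ref{prop_criteria} thus give (A) and (B$'$).

If $R'$ is a morphism, then $Z$ is a graph over $S$ and $Z^c=Z$. This gives (A) and reduces (ii) to (i). If $R$ is a morphism, then all $N_z$ vanish, so (B) holds. All cases now follow from Theorem \ref{thm_main}.
\end{proof}

In a clean composition in the sense of \cite{V}, one has $Z^c=Z$ and every point is full. The composition theorem of \cite{V} is therefore contained in case (i).

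\begin{example}[\textbf{Nowhere clean, yet harmless}]
Let $w:\R\to\R$ be continuous and nowhere differentiable. Choose a smooth $f(x,t)\geq0$ with zero set $\{x=w(t)\}$. Let $M_1$ be a point, let $M_2=\R^2$ have coordinates $(x,y)$, and let $M_3=\R$ have the coordinate $t$. Put $S=\{y=0\}$ and $S'=\{y=f(x,t)\}$.

Then $Z$ is the graph of $w$, and $N_z=\R\,\partial_x$ everywhere. No point is even fiber-wise clean. Still, (A) holds because $\Sigma=M_3$. If some $\pi(Z[h])$ contained an interval, the implicit function theorem would make $w$ smooth there. So (B) holds as well. With these supports, every composition which is a submanifold is a Courant algebroid relation. For a smooth $w$ this conclusion is false, by Theorem \ref{thm_converse} with $h=x-w(t)$.
\end{example}

\begin{example}[\textbf{A line and a parabola}]
Let $M_1$ and $M_3$ be points, and let $S=\{y=0\}$ and $S'=\{y=x^2\}$ in $M_2=\R^2$. Take $K=TS$, and define $K'\subseteq TS'\times\fn$ by (\ref{eq_Heis}) with $h=x$. They give Lagrangian relations $0\dra\Df(T\R^2)\dra\Df(\fn)$. The composition is the sum of the plane $\{\gamma=0\}$ and its annihilator. This is a Lagrangian subspace of the quadratic Lie algebra $\fn\ltimes\fn^*$, but not a subalgebra.
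\end{example}

\subsection{Semialgebraic supports}
Suppose that the $M_i$ are semialgebraic submanifolds of Euclidean spaces and that $S$ and $S'$ are semialgebraic. The Courant algebroids and relations are still only assumed to be smooth.

\begin{theorem}\label{thm_semi}
Let $R$ and $R'$ range over all Courant algebroid relations with these supports.
\begin{enumerate}[(i)]
\item Every almost involutive composition $R'\circ R$ is involutive iff, for generic $t$, one has $N_z=0$ for all $z\in Z_t$.
\item Every almost involutive composition of Lagrangian relations is involutive iff, for generic $t$, the fiber $Z_t$ contains at least one fiber-wise clean point.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Theorem \ref{thm_main} and Proposition \ref{prop_criteria}. For necessity we use the following standard facts \cite{BCR}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. Semialgebraic surjections have semialgebraic sections, and semialgebraic maps do not raise dimension. A semialgebraic subset of $\Sigma$ with empty interior is thin and nowhere dense.

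Moreover, every semialgebraic set is a finite union of semialgebraic submanifolds $Y$, each with finitely many polynomials which vanish on $Y$ and whose differentials cut out $TY$. To see this, remove the singular locus of the Zariski closure and decompose what remains into cells. For the cells of top dimension, use generators of the ideal of that closure. The rest has lower dimension, and one proceeds by induction. Note that polynomials belong to $\A$.

(i) If the condition fails, there is a semialgebraic section $s:U\to Z$ over a non-empty connected open set, with $N_{s(t)}\ne0$ for all $t\in U$. Decompose $s(U)$ as above, and let $\F$ collect the polynomials. Shrink $U$ so that it contains no critical value of any $\pi:Y\to\Sigma$. If $t\in U$ and $s(t)\in Y$, then $T\pi$ is injective on $T_{s(t)}Y$, because $\dim Y\leq\dim U$. Hence $N_{s(t)}\not\subseteq T_{s(t)}Y$, and so $s(t)\in Z[\F]$. Apply Proposition \ref{prop_counter}\,(i).

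(ii) Decompose $Z$ as above, and let $\F$ collect the polynomials. Let $t$ be a regular value of all the maps $\pi:Y\to\Sigma$, and let $z\in Y\cap Z_t$ lie outside $Z[\F]$. Then $N_z\subseteq T_zY\subseteq V_z$, so $Y\cap Z_t$ is a submanifold with tangent space $N_z$ at $z$. On the other hand, $T_zZ_t\subseteq N_z$. Near $z$, the set $Z_t$ thus lies in a submanifold of dimension $\dim N_z$, see Appendix \ref{sec_app}. It follows that $Z_t$ and $Y\cap Z_t$ agree near $z$, and $z$ is fiber-wise clean.

If the condition fails, the semialgebraic set $\{t\mid Z_t\subseteq Z[\F]\}$ is therefore not thin. So it contains a non-empty open set $U$, and Proposition \ref{prop_counter}\,(ii) applies.
\end{proof}

\subsection{Compositions with no hypothesis}
\begin{theorem}\label{thm_universal}
Let $E_1$ and $E_3$ be any Courant algebroids. A subbundle $L\subseteq E_1\times\ol E_3$ supported on a submanifold $\Sigma$ is a composition of two Courant algebroid relations if and only if it is isotropic.
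\end{theorem}
\begin{proof}
Isotropy is necessary by Lemma \ref{lem_linear}. Conversely, choose an open set $O\subseteq M'$ in which $\Sigma$ is closed, and a smooth function $f\geq0$ on $O$ with zero set $\Sigma$. Choose sections $\sigma_1,\dots,\sigma_n$ over $O$ which span $L$ along $\Sigma$, and write $\sigma_x=\sum x_i\sigma_i$.

Let $E_0$ be the product of two Courant algebroids. The first is $\Df(T\R)$, with base coordinate $y$. The second is the trivial bundle of rank two over $\R^n\ni x$, with zero anchor, zero bracket, and a frame of null sections $e,e^*$ such that $\<e,e^*\>=1$. The sections $e$ and $dy$ span an involutive structure $R_0\subseteq E_0$ supported on $\{y=0\}$. Put $E_2=E_0\times E_1$, and let $R:E_1\dra E_2$ be the product of $R_0$ and $\Delta(E_1)$.

Over $\R^{1+n}\times O$, the Courant algebroid $E_2\times\ol E_3=E_0\times(E_1\times\ol E_3)$ has the pointwise independent sections
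\[
\psi=\sigma_x+(\rho(\sigma_x)f)\,\partial_y+e-\tfrac12\<\sigma_x,\sigma_x\>e^*,\qquad\psi'=\D(y-f).
\]
All their pairings vanish identically. Hence so do all their brackets, because $[\psi,\psi]=\frac12\D\<\psi,\psi\>$, $[\psi',\cdot]=0$ and $[\psi,\psi']=\D\<\psi,\psi'\>$. Let $R'$ be their span along $S'=\{y=f\}$. Any vector orthogonal to $\psi'$ has its anchor tangent to $S'$. So $R'$ is an involutive structure by Lemma \ref{lem_tensor}.

The set $Z$ is given by $y=f=0$, so $Z\cong\R^n\times\Sigma$. At $z=(x,t)$ we have $df=0$ and $\<\sigma_x,\sigma_x\>=0$, whence $\psi=\sigma_x(t)+e$ and $\psi'=dy$. Thus $C_z=\R\,\sigma_x(t)$, and the union of these spaces over $x$ is $L_t$.
\end{proof}

\appendix
\section{Differential topology supplement}\label{sec_app}
Let $Y$ be an arbitrary subset of a manifold $B$. Its \textbf{Zariski tangent space} at $y\in Y$ is
\[
T_yY=\{v\in T_yB\mid df(v)=0\text{ for all }f\in C^\infty(B)\text{ with }f|_Y=0\}.
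\]
This is the usual tangent space in the theory of subcartesian spaces, see e.g.\ \cite{LSW}. It depends only on the germ of $Y$ at $y$, and it is the ordinary tangent space if $Y$ is a submanifold. If a smooth map sends $Y$ into $Y'$, its differential sends $TY$ into $TY'$. We claim no originality for the three lemmas below.

Let $Y^k$ be the set of points where $T_yY$ has codimension $k$. For $y\in Y^k$, there are $f_1,\dots,f_k\in C^\infty(B)$ which vanish on $Y$ and have independent differentials on a neighborhood $O$ of $y$. Their zero set in $O$ is a submanifold $\hat Y\supseteq Y\cap O$, and $T_{y'}\hat Y=T_{y'}Y$ for all $y'\in Y^k\cap O$. We call this a \textbf{local model}.

\begin{lemma}\label{lem_Sard}
Let $\varphi:B\to B'$ be a smooth map which sends $Y$ into a submanifold $\Sigma$. For generic $t\in\Sigma$, one has $T\varphi(T_yY)=T_t\Sigma$ for all $y\in Y\cap\varphi^{-1}(t)$.
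\end{lemma}
\begin{proof}
Cover each $Y^k$ by countably many local models, so small that $\varphi(O)$ lies in the domain of a smooth retraction $r$ onto an open subset of $\Sigma$. The critical values of the maps $r\circ\varphi:\hat Y\to\Sigma$ form a $\sigma$-compact set, which has measure zero by Sard's theorem. Let $t$ lie outside it, and let $y\in Y^k\cap O$ lie over $t$. As $T\varphi(T_yY)\subseteq T_t\Sigma$, we get $T\varphi(T_yY)=T(r\circ\varphi)(T_y\hat Y)=T_t\Sigma$.
\end{proof}

\begin{lemma}\label{lem_finite}
There are finitely many $h_j\in C^\infty(B)$ vanishing on $Y$, such that $T_yY=\bigcap_j\ker d_yh_j$ for all $y\in Y$.
\end{lemma}
\begin{proof}
It suffices to achieve the equality on one $Y^k$, which we cover by local models. Every open cover of a manifold has a countable open refinement made of finitely many families of pairwise disjoint sets \cite[Chapter I]{GHV}. Apply this to the union of the models. We get open sets $O_{i\nu}$, with $i$ in a finite set, which are disjoint for fixed $i$. Let $f_{i\nu1},\dots,f_{i\nu k}$ be the functions of a model containing $O_{i\nu}$, and let $\lambda_{i\nu}\in C^\infty(B)$ be non-zero exactly on $O_{i\nu}$. Put
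\[
h_{il}=\sum_\nu\epsilon_\nu\lambda_{i\nu}f_{i\nu l},
\]
with $\epsilon_\nu>0$ decreasing so fast that the series converge in the Fr\'echet space $C^\infty(B)$. These functions vanish on $Y$. At $y\in Y^k\cap O_{i\nu}$, each $d_yh_{il}$ is a non-zero multiple of $d_yf_{i\nu l}$.
\end{proof}

\begin{lemma}\label{lem_extend}
Let $E\to B$ be a vector bundle and let $z\in Y$. Let $P_y\subseteq E_y$ be the common kernel of finitely many smooth sections of $E^*$ defined near $z$. If $\dim P_y$ is constant on $Y$ near $z$, then there are smooth local sections of $E$ which form a basis of $P_y$ for all $y\in Y$ near $z$.
\end{lemma}
\begin{proof}
Keep a maximal subset of the given sections which is independent at $z$. Its common kernel is a smooth subbundle near $z$. It contains $P_y$, and equals it for $y\in Y$ by dimension.
\end{proof}

\end{document}
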